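\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ch}{\widetilde{C}}

\title{The Faber--Pandharipande length bound\\ for the full cohomology of $\M_{g,n}$}
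\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Faber and Pandharipande proved that the $S_n$-representations occurring among tautological classes of codimension $k$ have at most $k+1$ rows. We show that on $\M_{g,n}$ the same bound holds for all rational cohomology classes, for every $n$ and every $k\leq g-1$. This covers all the degrees in which the tautological ring is nonzero. In degree $i\geq 2g-2$ we obtain the bound $i-g+2$. Both bounds hold on all abelian level covers, where the second is sharp to within one, and they extend to symplectic local coefficients. For the proof we show that the Torelli group of a surface with any number of punctures has finitely generated homology in degrees at most $g-2$, on which Dehn twists act unipotently with an index independent of the number of punctures. We also obtain representation stability for these Torelli groups.
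\end{abstract}

\section{Introduction}

This paper is about the shapes of the Young diagrams that occur in the cohomology of moduli spaces of pointed curves. The {\it length} $\ell(W)$ of a rational $S_n$-representation $W$ is the largest number of rows in the diagram of an irreducible constituent of $W$.

Faber and Pandharipande \cite{FP} proved that the tautological classes of codimension $k$ on $\overline{\M}_{g,n}$ span a representation of length at most $k+1$, and used this to detect non-tautological classes. For the whole cohomology of the open moduli space, Jim\'enez Rolland \cite{JR} obtained $\ell\big(H^i(\M_{g,n};\Q)\big)\leq 2i+1$ from the theory of FI-modules. She asked whether the gap between $4k+1$ and $k+1$ could be used to find non-tautological classes on $\M_{g,n}$, and she also raised the question of local coefficients. We prove that the gap disappears in every degree where there are tautological classes.

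Throughout, $g\geq 2$ and $\Sigma_g$ is a closed oriented surface of genus $g$. We write $\Sigma_g^r$ for $\Sigma_g$ with $r$ points removed, and we put $V=H_1(\Sigma_g;\Q)$. We work with the following objects.

\begin{itemize}
\item[{\bf (1)}] The groups $\PMod^n_{g,b}(\Delta)$. Let $\PMod^n_{g,b}$ be the pure mapping class group of a surface of genus $g$ with $n$ marked points and $b$ boundary components. We omit $b$ when it is zero. For a finite index subgroup $\Delta\leq\Sp_{2g}(\Z)$, the group $\PMod^n_{g,b}(\Delta)$ is the preimage of $\Delta$ under the action on $H_1(\Sigma_g;\Z)$. The rational cohomology of $\PMod^n_g(\Delta)$ is that of a finite cover $\M_{g,n}(\Delta)$ of $\M_{g,n}$.

\item[{\bf (2)}] Symplectic coefficients. Let $V_\lambda$ be the irreducible algebraic representation of $\Sp_{2g}$ attached to the partition $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$. The {\it width} of an algebraic representation $U$ is the largest $\lambda_1$ such that $V_\lambda$ occurs in $U$. The trivial representation has width $0$.

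\item[{\bf (3)}] The Torelli groups $\I^r$. We define $\I^r$ to be the kernel of the action of $\PMod^r_g$ on the homology $H_1(\Sigma_g^r;\Z)$ of the {\it punctured} surface. For $r\leq 1$ this is the classical Torelli group. For $r\geq 2$ it has infinite index in the preimage of $\I^0$.
\end{itemize}

\subsection{Main Results}

\begin{theo}\label{LENGTH}
For all $i,n\geq 0$,
$$
\ell\big(H^i(\M_{g,n};\Q)\big)\leq
\begin{cases}
\lfloor i/2\rfloor+1 & \text{if } i\leq 2g-2,\\
i-g+2 & \text{if } i\geq 2g-2.
\end{cases}
$$
More generally, let $b\geq0$, let $\Delta\leq \Sp_{2g}(\Z)$ have finite index, and let $U$ be an algebraic representation of width $u$. Then
$$
\ell\big(H^i(\PMod^n_{g,b}(\Delta);U)\big)\leq\max\Big\{\frac{i+u}{2}+1,\ i-g+2\Big\}.
$$
\end{theo}

The next theorem shows that the second bound is close to optimal.

\begin{theo}\label{SHARP}
\begin{itemize}
\item[{\bf i)}] For every $i\geq g$ there are $\Delta$ and $n$ with $\ell\big(H^i(\M_{g,n}(\Delta);\Q)\big)\geq i-g+1$.
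\item[{\bf ii)}] For infinitely many $i$ there is an $n$ with $\ell\big(H^i(\M_{g,n};\Q)\big)\geq i-4g+6$.
\end{itemize}
\end{theo}

Thus, for $i\geq 2g-2$, the largest length that occurs in degree $i$, over all $n$ and all $\Delta$, is $i-g+1$ or $i-g+2$. In particular the bound $\lfloor i/2\rfloor+1$ holds at every level for $i\leq 2g-2$, and it fails at some level for each $i\geq 2g+1$.\medskip

\noindent{\bf Remarks:}
\begin{itemize}
\item The range $i\leq 2g-2$ is about three times Harer's stable range. Our proof does not use a computation of the cohomology in any range.

\item In genus zero the bound $\ell\big(H^i(\M_{0,n};\Q)\big)\leq i+1$ is due to Consani and Faber \cite[Lemma 4]{CF}.

\item We do not determine the exact length. The first bound in Theorem \ref{LENGTH} is not sharp in Harer's range. There the cohomology is a polynomial ring in the $\kappa$ and $\psi$ classes \cite{MW,LO96}, so length $L$ first occurs in degree $L(L-1)$. In high degrees, a gap of size $O(g)$ remains for $\M_{g,n}$ itself.
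\end{itemize}

\noindent{\bf A vanishing theorem.} We deduce Theorem \ref{LENGTH} from the following statement. Its range does not depend on the number of punctures.

\begin{theo}\label{VANISH}
Let $r\geq 0$, let $\Delta\leq \Sp_{2g}(\Z)$ have finite index, and let $U$ have width $u$. Then
$$H^p\big(\PMod_g^r(\Delta);\ U\otimes\Sym^m H^1(\Sigma_g^r;\Q)\big)=0\qquad\text{if } p\leq g-2 \text{ and } p<m-u.$$
\end{theo}

For $r\geq 2$ the module $\Sym^m H^1(\Sigma_g^r;\Q)$ is not semisimple, and it has trivial composition factors. So the theorem cannot be proved one composition factor at a time. This is why we need the groups $\I^r$.\medskip

\noindent{\bf Torelli groups of punctured surfaces.} Gaifullin \cite{GA} recently proved parts i) and ii) of the next theorem for surfaces with at most one puncture or boundary component.

\begin{theo}\label{TORELLI}
Let $k\leq g-2$.
\begin{itemize}
\item[{\bf i)}] For every $r\geq 0$ and every nonseparating curve $c$ on $\Sigma_g^r$, the Dehn twist $T_c$ satisfies $(T_c-1)^{k+1}=0$ on $H_k(\I^r;\Z)$.
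\item[{\bf ii)}] For every $r\geq 0$ the abelian group $H_k(\I^r;\Z)$ is finitely generated.
\item[{\bf iii)}] The FI-module $H^k(\I^\bullet;\Q)$ is finitely generated. Hence the sequence $\{H^k(\I^n;\Q)\}_n$ is uniformly representation stable, and its dimension is eventually polynomial in $n$.
\end{itemize}
\end{theo}

\noindent{\bf Remarks:}
\begin{itemize}
\item The strategy for i) and ii) is Gaifullin's: unipotence comes from the action on Putman's complex of homologous curves \cite{PU}, and finiteness comes from Tavgen's bounded generation theorem. For closed surfaces, Minahan \cite{MI} proved that this complex is $(g-3)$-acyclic; see also \cite{GA2}. The new topological input is Theorem \ref{ACYCLIC}, which gives the same range for any number of punctures.
\item Earlier finiteness results for Torelli groups of surfaces with several punctures or boundary components concern low degrees; see Minahan--Putman \cite{MP} and Stylianakis \cite{ST}.
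\end{itemize}

\subsection{Consequences for non-tautological classes}

The tautological ring of $\M_{g,n}$ vanishes in codimension at least $g$, by the work of Looijenga \cite{LO95} and Ionel \cite{IO}. Every nonzero class of such a codimension is non-tautological for reasons of degree. In the remaining codimensions, Theorem \ref{LENGTH} gives a negative answer to the question in \cite[Section 1.3]{JR}.

\begin{cor}
Let $k\leq g-1$. Then $H^{2k}(\M_{g,n};\Q)$ has no constituent of length greater than $k+1$. Consequently, every irreducible subrepresentation of $H^{2k}(\overline{\M}_{g,n};\Q)$ of length greater than $k+1$ restricts to zero on $\M_{g,n}$.
\end{cor}

Non-tautological classes do exist in this range. An example is the class of the bielliptic locus in $\M_{12}$, which has codimension $11$ \cite{VZ}. The corollary says that the bound $k+1$ cannot detect any of them.

\section{Preliminaries}\label{PRE}

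Here we fix notation and state the results from the literature that we use.

\subsection{Representations}

By the branching rule, an $S_n$-representation has length at least $L$ if and only if $L\leq n$ and its restriction to $S_L$ contains the sign representation. For FI-modules over $\Q$, finite generation is preserved by subquotients, extensions and tensor products. It implies uniform representation stability and eventual polynomiality of the dimension \cite{CEF}.

For a primitive $x\in H_1(\Sigma_g;\Z)$, let $t_x(v)=v+\langle v,x\rangle x$ be the corresponding transvection. The width of $U$ is its highest weight for the $\mathfrak{sl}_2$ of a long root. Therefore width is additive under tensor products, and $\Sym^mV$ is irreducible of width $m$. Moreover, $U$ has width at most $k$ if $(t_x^N-1)^{k+1}U=0$ for some $N\neq0$. All algebraic representations of $\Sp_{2g}$ are self-dual.

\begin{theo}\label{ARITH}
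\begin{itemize}
\item[{\bf a)}] {\rm (Tavgen \cite{TA}; see \cite{GA} for this form)} There are primitive classes $x_1,\ldots,x_N$ such that $\Sp_{2g}(\Z)=\langle t_{x_1}\rangle\cdots\langle t_{x_N}\rangle$.
\item[{\bf b)}] {\rm (Bass--Milnor--Serre \cite[Theorem 16.2]{BMS})} Every representation of $\Sp_{2g}(\Z)$ on a finite dimensional $\Q$-vector space agrees with an algebraic representation on a finite index subgroup.
\item[{\bf c)}] {\rm (Borel; range by Tshishiku \cite{TS})} If $\Delta\leq\Sp_{2g}(\Z)$ has finite index and $V_\lambda$ is nontrivial, then $H_a(\Delta;V_\lambda)=0$ for $a\leq g-2$.
\end{itemize}
\end{theo}

For $g=2$, part c) is just the Zariski density of $\Delta$.

\subsection{Complexes of arcs and curves}

\noindent{\bf Notation (The number $d(X)$):} For a simplicial complex $X$, let $\ch(X)$ be its augmented integral chain complex, {\it graded by the number of vertices}. We write $d(X)\geq d$ if $\ch(X)$ has no homology in degrees less than $d$. This means that $\widetilde H_j(X)=0$ for $j\leq d-2$. We use the same notation for any chain complex of free abelian groups. Every $X$, including the empty complex, has $d(X)\geq 0$. We will use three facts repeatedly.
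\begin{itemize}
\item Lower bounds for $d$ add under tensor products.
\item A complex with an exhaustive filtration that is bounded below has $d\geq d_0$ if all its graded pieces do.
\item For a subcomplex $X'\subset X$,
\begin{equation}\label{LES}
d(X)\geq d_0\ \text{ and }\ d\big(\ch(X)/\ch(X')\big)\geq d_0+1\quad\Longrightarrow\quad d(X')\geq d_0.
\end{equation}
\end{itemize}
For a simplex $\sigma$ we write $[\sigma]$ for a copy of $\Z$ in degree equal to the number of vertices of $\sigma$. A {\it curve} is an isotopy class of simple closed curves that are neither null-homotopic nor peripheral.\medskip

Let $Y$ be a compact connected oriented surface with two distinct points $u_0,u_1\in\partial Y$. The simplices of the complex $\BB(Y)$ are the collections of isotopy classes of arcs from $u_0$ to $u_1$ that can be realized with disjoint interiors and connected complement.

\begin{theo}[Harer \cite{HA85}; see also \cite{WA}]\label{HARER}
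Suppose that $Y$ has genus $h$ and that $u_0,u_1$ lie on $e\in\{1,2\}$ boundary components. Then $\BB(Y)$ is $(2h+e-3)$-connected. In particular $d(\BB(Y))\geq 2h+e-1$.
\end{theo}

\begin{theo}[Kent--Leininger--Schleimer {\cite[Theorem 7.1]{KLS}}]\label{TREES}
Consider the complex of those curves on $\Sigma_g^{r+1}$ that remain essential and non-peripheral when the last puncture is filled in. All the fibers of its natural simplicial map to the curve complex of $\Sigma_g^r$ are trees.
\end{theo}

It follows that every subcomplex of the curve complex of $\Sigma_g^r$ has the same homology as its preimage.

Call $x\in H_1(\Sigma_g^r;\Z)$ {\it admissible} if its image in $H_1(\Sigma_g;\Z)$ is primitive. The {\it complex of homologous curves} $\CC_x(\Sigma_g^r)$ is the full subcomplex of the curve complex on the curves that can be oriented so as to represent $x$ in $H_1(\Sigma_g^r;\Z)$.

\begin{theo}[Minahan \cite{MI}]\label{MINAHAN}
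For primitive $x$ we have $\widetilde H_j(\CC_x(\Sigma_g))=0$ for $j\leq g-3$. That is, $d(\CC_x(\Sigma_g))\geq g-1$.
\end{theo}

\section{Homologous curves on punctured surfaces}\label{CURVES}

In this section we extend Theorem \ref{MINAHAN} to any number of punctures.

\subsection{Curves that split the boundary}

\noindent{\bf Setting:} Let $Y$ be a compact connected oriented surface of genus $h$ that is not an annulus. Suppose that its boundary components are partitioned into two nonempty blocks $B_0$ and $B_1$. Let $\DD(Y)$ be the full subcomplex of the curve complex of $Y$ on the curves that separate $B_0$ from $B_1$.\medskip

This is Minahan's complex of splitting curves. Its acyclicity is studied in \cite{MI}, following work of Looijenga \cite{LO13}. For completeness we give a short proof of the estimate that we need. It relies on Harer's arc complexes, which are also used to study separating curves in \cite{HC}.

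\begin{lemma}\label{SPLIT}
If $|B_0|=|B_1|=1$, then $d(\DD(Y))\geq h-1$. Otherwise $d(\DD(Y))\geq h$.
\end{lemma}

\begin{proof}
We use induction on $-\chi(Y)$. We may assume that $|B_0|\geq|B_1|$. Put $e=\min(|B_0|,2)$ and choose $u_0,u_1$ on $e$ components of $B_0$. We must show that $d(\DD(Y))\geq h+e-2$.

Let $\TT$ be the complex whose simplices are the unions $\alpha\cup\sigma$, where $\alpha$ is a simplex of $\BB(Y)$, $\sigma$ is a simplex of $\DD(Y)$, either may be empty, and $\alpha$ can be made disjoint from $\sigma$. By (\ref{LES}) it suffices to show that $\ch(\TT)$ and $\ch(\TT)/\ch(\DD(Y))$ both have $d\geq h+e-1$.\smallskip

{\it The complex $\ch(\TT)$.} The subcomplex $\ch(\BB(Y))$ satisfies the bound by Theorem \ref{HARER}. The curves of a nonempty $\sigma$ are linearly ordered from $B_0$ to $B_1$. Let $\delta$ be the first one. It cuts $Y$ into a surface $Y_\delta\supset B_0$ of genus $t$ and a surface $Y'_\delta\supset B_1$ of genus $h-t$, and neither is an annulus. An arc system disjoint from $\sigma$ lies in $Y_\delta$. Its complement in $Y$ is connected exactly when its complement in $Y_\delta$ is.

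Filter $\ch(\TT)/\ch(\BB(Y))$ by $-\chi(Y'_\delta)$. The graded pieces are direct sums of the complexes
$$\ch(\BB(Y_\delta))\otimes[\delta]\otimes\ch(\DD(Y'_\delta)),$$
where $Y'_\delta$ has the blocks $\{\delta\}$ and $B_1$. By Theorem \ref{HARER} and induction, each of them has
$$d\geq(2t+e-1)+1+(h-t-1)\geq h+e-1.$$

{\it The complex $\ch(\TT)/\ch(\DD(Y))$.} Filter by the number $a\geq1$ of arcs in $\alpha$. The graded pieces are direct sums of the complexes $[\alpha]\otimes\ch(\DD_\alpha)$, where $\DD_\alpha\subset \DD(Y)$ is spanned by the curves disjoint from $\alpha$.

Let $N$ be a regular neighborhood of the union of $\alpha$ and the $e$ marked boundary components. Let $Y_\alpha$ be the closure of its complement. Then $Y_\alpha$ is connected, say of genus $h'$, and it meets $N$ in $s\geq 1$ circles. The surface $N$ is connected, has $\chi(N)=-a$, and has $s+e$ boundary components. Hence $s+e\leq a+2$. From $\chi(Y_\alpha)=\chi(Y)+a$ we get $2(h-h')=a+s-e$. Together these give
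$$a+h'\geq h+e-1.$$
So it remains to check that $d(\DD_\alpha)\geq h'$. Let $B_0'$ be the set of boundary components of $Y_\alpha$ that are not in $B_1$.
\begin{itemize}
\item If $|B_0'|\geq2$, then $\DD_\alpha=\DD(Y_\alpha)$ for the blocks $B_0'$ and $B_1$, and induction applies.
\item If $|B'_0|=1$ and $Y_\alpha$ is not an annulus, then the circle in $B_0'$ is a vertex of $\DD(Y)$, and it is a cone point of $\DD_\alpha$.
\item If $Y_\alpha$ is an annulus, then $h'=0$ and there is nothing to prove.\qedhere
\end{itemize}
\end{proof}

\subsection{Adding a puncture}

\begin{theo}\label{ACYCLIC}
For every $r\geq0$ and every admissible $x\in H_1(\Sigma_g^r;\Z)$, we have $\widetilde H_j(\CC_x(\Sigma_g^r))=0$ for $j\leq g-3$.
\end{theo}

\begin{proof}
We prove that $d(\CC_x(\Sigma_g^r))\geq g-1$ by induction on $r$. The case $r=0$ is Theorem \ref{MINAHAN}. The case $r=1$ follows from Theorem \ref{TREES}, because $H_1(\Sigma_g^1;\Z)=H_1(\Sigma_g;\Z)$.

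Now let $r\geq1$, and obtain $\Sigma_g^{r+1}$ from $\Sigma_g^r$ by removing a point $z$. We call the other $r$ punctures {\it old}. Let $x\in H_1(\Sigma_g^{r+1};\Z)$ be admissible, with image $x'\in H_1(\Sigma_g^r;\Z)$. Let $\FF$ be the preimage of $\CC_{x'}(\Sigma_g^r)$. By Theorem \ref{TREES} and induction, $d(\FF)\geq g-1$.

The kernel of $H_1(\Sigma_g^{r+1};\Z)\to H_1(\Sigma_g^r;\Z)$ is infinite cyclic, generated by the class $\beta$ of a small positively oriented loop around $z$. So each vertex $c$ of $\FF$ represents $x+\nu(c)\beta$ for a unique integer $\nu(c)$, which we call its {\it height}. Let $\FF_N$ be the full subcomplex on the vertices with $|\nu(c)|\leq N$. Then $\FF_0=\CC_x(\Sigma_g^{r+1})$. By (\ref{LES}) it suffices to prove
\begin{equation}\label{STEP}
d\big(\ch(\FF_N)/\ch(\FF_{N-1})\big)\geq g\qquad\text{for all } N\geq1.
\end{equation}

We first describe the simplices of $\FF$. The curves of a simplex are disjoint, nonseparating and homologous in $\Sigma_g$. So they cut $\Sigma_g$ into cyclically arranged pieces. Any two of the curves are homologous in $\Sigma_g^r$, so no two of them separate the old punctures from one another. Hence all the old punctures lie in one piece. Number the curves $c_0,\ldots,c_p$ cyclically, so that the piece between $c_j$ and $c_{j+1}$ has oriented boundary $c_{j+1}-c_j$ and the old punctures lie between $c_p$ and $c_0$. For $0\leq j<p$ we have $\nu(c_{j+1})=\nu(c_j)+1$ if $z$ lies between these two curves, and $\nu(c_{j+1})=\nu(c_j)$ otherwise.

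In particular the heights in a simplex differ by at most one. The quotient in (\ref{STEP}) is therefore a direct sum $Q^+\oplus Q^-$, where $Q^\pm$ is spanned by the simplices of $\FF_N$ that have a vertex of height $\pm N$. We treat $Q^+$. The argument for $Q^-$ is the same with the order reversed.

In a simplex of $Q^+$, the curves of height $N$ form a final segment $c_j,\ldots,c_p$. Put $c=c_j$ and $c'=c_p$.
\begin{itemize}
\item If $c\neq c'$, these curves bound a surface $Z$ of genus $t\geq1$ that contains no punctures. The curves $c_{j+1},\ldots,c_{p-1}$ form an arbitrary, possibly empty, simplex of $\DD(Z)$. If $c=c'$ we put $t=0$.
\item Let $Y$ be the other piece obtained by cutting along $c\cup c'$, with its punctures regarded as boundary components. It has genus $g-1-t$. The curves $c_0,\ldots,c_{j-1}$, of height $N-1$, form an arbitrary, possibly empty, simplex of $\DD(Y)$. Here the blocks are $B_0=\{c,z\}$ and $B_1=\{c'\}\cup\{\text{old punctures}\}$, where $c$ and $c'$ denote the two sides of the cut if $c=c'$.
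\end{itemize}
Filter $Q^+$ by $t$. If $c\neq c'$, then deleting $c$ or $c'$ lowers $t$. If $c=c'$, then deleting this vertex gives zero in $Q^+$. So the graded pieces are direct sums of the complexes
$$[c]\otimes\ch(\DD(Y))\qquad\text{and}\qquad[c,c']\otimes\ch(\DD(Z))\otimes\ch(\DD(Y)).$$
By Lemma \ref{SPLIT}, the first kind has $d\geq 1+(g-1)=g$, and the second has $d\geq 2+(t-1)+(g-1-t)=g$. This proves (\ref{STEP}).
\end{proof}

\section{The homology of the Torelli groups $\I^r$}\label{TOR}

\noindent{\bf Notation (The groups $G_r$ and $A_r$):} Let $\HH_r=H_1(\Sigma_g^r;\Z)$, and let $P_r\subset\HH_r$ be spanned by the loops around the punctures. Then $\HH_r/P_r=\HH_0$. Let $G_r$ be the group of automorphisms of $\HH_r$ that fix $P_r$ pointwise and preserve the intersection form. A splitting of $\HH_r\to\HH_0$ gives
$$G_r=A_r\rtimes\Sp_{2g}(\Z),\qquad A_r=\Hom(\HH_0,P_r).$$
For admissible $x$ and for $\beta\in P_r$, define elements of $G_r$ by
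$$t_x(v)=v+\langle v,x\rangle x,\qquad a_{x,\beta}(v)=v+\langle v,x\rangle\beta.$$
The map $\beta\mapsto a_{x,\beta}$ is a homomorphism $P_r\to A_r$, and
\begin{equation}\label{TA}
t_{x+\beta}=t_x\,a_{x,\beta}=a_{x,\beta}\,t_x.
\end{equation}
Let $x$ range over lifts of a basis of $\HH_0$ and $\beta$ over a basis of $P_r$. Then the $a_{x,\beta}$ form a basis of $A_r$. Together with (\ref{TA}) and Theorem \ref{ARITH} a), this shows that
\begin{equation}\label{BG}
G_r=\langle t_{x_1}\rangle\cdots\langle t_{x_M}\rangle\qquad\text{for some admissible } x_1,\ldots,x_M.
\end{equation}
By Theorem \ref{ACYCLIC}, every admissible $x$ is represented by a curve $c$. We choose the direction of Dehn twists so that $T_c$ acts as $t_x$. Thus we have an exact sequence
\begin{equation}\label{EXT}
1\to\I^r\to\PMod_g^r\to G_r\to1.
\end{equation}

\subsection{Unipotence and finite generation}

Given Theorem \ref{ACYCLIC}, the first proof is the argument of \cite{GA}.

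\begin{proof}[Proof of Theorem \ref{TORELLI} i)]
Let $x=[c]$. The preimage of $\langle t_x\rangle$ in $\PMod_g^r$ acts on $\CC=\CC_x(\Sigma_g^r)$. Let $C_\bullet$ be the ordered chain complex of $\CC$. The group $\langle t_x\rangle$ acts on the spectral sequence
$$E^1_{p,q}=H_q(\I^r;C_p)=\bigoplus_\sigma H_q(\I^r_\sigma;\Z)\ \Longrightarrow\ H^{\I^r}_{p+q}(\CC;\Z).$$
Here $\sigma=(c_0,\ldots,c_p)$ runs over representatives of the orbits of ordered simplices, and $\I^r_\sigma$ is the stabilizer of $\sigma$.

The action of $t_x$ on the summand for $\sigma$ can be computed using any lift of $t_x$. The lift $T_{c_0}$ fixes $\sigma$ and commutes with $\I^r_\sigma$. Hence $t_x$ acts trivially on $E^1$, and $(t_x-1)^{k+1}$ annihilates $H_k^{\I^r}(\CC;\Z)$. By Theorem \ref{ACYCLIC}, the equivariant map $H_k^{\I^r}(\CC;\Z)\to H_k(\I^r;\Z)$ is onto for $k\leq g-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TORELLI} ii)]
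By i) and (\ref{BG}), the $G_r$-submodule generated by $w\in H_k(\I^r;\Z)$ is spanned over $\Z$ by the elements $t_{x_1}^{j_1}\cdots t_{x_M}^{j_M}w$ with $0\leq j_1,\ldots,j_M\leq k$. So it suffices to show that $H_k(\I^r;\Z)$ is finitely generated over $\Z G_r$. We use induction on $k$.

The groups $\PMod_g^r$ and $G_r$ are of type $FP_\infty$. Take a resolution of $\Z$ by finitely generated free $\Z[\PMod_g^r]$-modules, and pass to $\I^r$-coinvariants. This gives a complex $F_\bullet$ of finitely generated free $\Z G_r$-modules with homology $H_*(\I^r;\Z)$.

For $j<k$ the module $H_j(\I^r;\Z)$ is finitely generated over $\Z$ by induction. Since $G_r$ is of type $FP_\infty$, it is then of type $FP_\infty$ over $\Z G_r$. The kernel of a surjection between modules of type $FP_\infty$ is again of type $FP_\infty$. Let $Z_j$ and $B_j$ be the cycles and boundaries of $F_\bullet$. Starting from $Z_0=F_0$, apply this fact alternately to $Z_j\to H_j(\I^r;\Z)$ and to $F_{j+1}\to B_j$. We find that $Z_k$ is of type $FP_\infty$. Its quotient $H_k(\I^r;\Z)$ is therefore finitely generated over $\Z G_r$.
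\end{proof}

\subsection{The FI-module $H^k(\I^\bullet;\Q)$}

Fix a disk in $\Sigma_g$ and place all the punctures in it. An injection $[m]\hookrightarrow[n]$ gives a homomorphism $\PMod_g^n\to\PMod_g^m$: forget the other points, relabel, and move the remaining points to their standard positions inside the disk. This homomorphism respects the extensions (\ref{EXT}). It is well defined up to conjugation by pure braids supported in the disk, and such braids lie in $\I^m$. Hence $H^k(\I^\bullet;\Q)$ is an FI-module, and the spectral sequences below are spectral sequences of FI-modules. In this subsection all coefficients are rational.

\begin{lemma}\label{NILP}
Let $k\leq g-2$, and let $J_n$ be the augmentation ideal of $\Q A_n$. Then $J_n^{2gk+1}$ annihilates $H_k(\I^n)$ and $H^k(\I^n)$.
\end{lemma}

\begin{proof}
By (\ref{TA}) and Theorem \ref{TORELLI} i), each $a_{x,\beta}$ acts unipotently. Put $N_x=\log t_x$ and $L_x(\beta)=\log a_{x,\beta}$. Then $L_x$ is additive in $\beta$, and $(N_x+L_x(\beta))^{k+1}=0$ for all $\beta\in P_n$. Replacing $\beta$ by its multiples shows that $L_x(\beta)^{k+1}=0$. Since $A_n$ is abelian, polarization gives $L_x(\beta_0)\cdots L_x(\beta_k)=0$. Only $2g$ classes $x$ are needed to generate $A_n$. So in a product of $2gk+1$ of the operators $L_x(\beta)$, some $x$ occurs $k+1$ times.
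\end{proof}

\begin{proof}[Proof of Theorem \ref{TORELLI} iii)]
Let $\widetilde\I^n$ be the preimage of $\I^0$ in $\PMod_g^n$. We have two extensions
$$1\to\pi_1(\Conf_n(\Sigma_g))\to\widetilde\I^n\to\I^0\to1,\qquad 1\to\I^n\to\widetilde\I^n\to A_n\to1.$$

The FI-module $H^q(\Conf_\bullet(\Sigma_g))$ is finitely generated \cite{CH,CEF}. The Leray spectral sequence for the inclusion of $\Conf_n(\Sigma_g)$ in the $n$-fold product of $\Sigma_g$ gives it a finite filtration by FI-modules. By the description of the $E_2$-page in \cite{TO}, the group $\I^0$ acts trivially on the graded pieces. Since $H^p(\I^0)$ is finite dimensional for $p\leq g-2$, the first extension shows that $H^k(\widetilde\I^\bullet)$ is finitely generated for $k\leq g-2$. This step is the spectral sequence argument of \cite{JR}.

Now we use the second extension and induction on $k$. The FI-module $A_\bullet^\vee=\Hom(A_\bullet,\Q)$ embeds in $n\mapsto V\otimes\Q^n$, so it is finitely generated. Let $W^j_s\subset H^j(\I^\bullet)$ be the sub-FI-module annihilated by $J_\bullet^s$. By Lemma \ref{NILP}, $W^j_{2gj+1}=H^j(\I^\bullet)$ for $j\leq g-2$.

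For $j<k$ the FI-modules
$$H^a(A_\bullet;W_s^j/W^j_{s-1})=\Lambda^aA_\bullet^\vee\otimes W_s^j/W^j_{s-1}$$
are finitely generated by induction. Hence so are the terms $H^a(A_\bullet;H^j(\I^\bullet))$ of the Hochschild--Serre spectral sequence. The differentials leaving the term $W_1^k=H^0(A_\bullet;H^k(\I^\bullet))$ land in subquotients of these terms, and what survives is a quotient of $H^k(\widetilde\I^\bullet)$. So $W_1^k$ is finitely generated.

Finally, for $s\geq1$ the rule $w\mapsto\big(a\mapsto(a-1)w\big)$ embeds $W^k_{s+1}/W^k_s$ in $A_\bullet^\vee\otimes W^k_s/W^k_{s-1}$. So every $W_s^k$ is finitely generated, and we take $s=2gk+1$.
\end{proof}

\section{Cohomology with coefficients in symmetric powers}\label{SYM}

Fix $r$, and write $\HH_\Q=\HH_r\otimes\Q=V\oplus P_\Q$. The composition factors of $\Sym^m\HH_\Q$ include $\Sym^jV$ for all $j\leq m$ when $r\geq2$. The next lemma shows that the factors of small width do not survive in the low-degree homology of $A_r$.

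\begin{lemma}\label{KOSTANT}
Let $c<2g$. Then $H_c(A_r;\Sym^m\HH_\Q)$ is an algebraic representation of $\Sp_{2g}$, and each of its irreducible constituents occurs in $\Sym^mV\otimes V^{\otimes c}$.
\end{lemma}

\begin{proof}
This is clear if $P_\Q=0$, so assume that $P_\Q\neq0$. The lattice $A_r$ acts by exponentiating the action of the abelian Lie algebra $\mathfrak a=\Hom(V,P_\Q)$. So its homology agrees, equivariantly, with the homology of $\mathfrak a$.

The algebra $\mathfrak a$ is the nilradical of a parabolic subalgebra of $\mathfrak{gl}(V\oplus P_\Q)$ with Levi factor $\mathfrak{gl}(V)\oplus\mathfrak{gl}(P_\Q)$. List the $2g$ coordinates of $V$ first, let $\mu=(m,0,\ldots,0)$, and let $\rho$ be half the sum of the positive roots. By Kostant's theorem \cite{KO}, $H_c(\mathfrak a;\Sym^m\HH_\Q)$ is the sum of the irreducible representations of the Levi factor with highest weights $w(\mu+\rho)-\rho$. Here $w$ runs over the permutations of length $c$ for which $w(\mu+\rho)$ is decreasing on each of the two blocks.

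Such a $w$ is determined by the positions $s_1<\cdots<s_{2g}$ of the entries of $\mu+\rho$ that it places in the first block, and its length is $\sum_j(s_j-j)$. Since $c<2g$, we must have $s_1=1$. The highest weight for $\mathfrak{gl}(V)$ is then
$$(m,\ 2-s_2,\ \ldots,\ 2g-s_{2g}).$$
The entries after the first are nonpositive and add up to $-c$. So the corresponding representation of $\GL(V)$ occurs in $\Sym^mV\otimes(V^*)^{\otimes c}$. Now restrict to $\Sp_{2g}$, where $V^*\cong V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{VANISH}]
By duality we must show that $H_p\big(\PMod_g^r(\Delta);U\otimes\Sym^m\HH_\Q\big)=0$. By transfer we may replace $\Delta$ by a finite index subgroup.

For $j\leq p$, the space $H_j(\I^r;\Q)$ is finite dimensional by Theorem \ref{TORELLI} ii). By Lemma \ref{NILP} it has a finite $G_r$-invariant filtration on whose quotients $A_r$ acts trivially. Each quotient $W$ is a representation of $\Sp_{2g}(\Z)$, and $(t_x-1)^{j+1}W=0$ by Theorem \ref{TORELLI} i). Using Theorem \ref{ARITH} b), we shrink $\Delta$ so that all these finitely many representations are algebraic on $\Delta$. Then $W$ has width at most $j$.

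The group $\I^r$ acts trivially on $U\otimes\Sym^m\HH_\Q$. Apply the Hochschild--Serre spectral sequence first to $\I^r\trianglelefteq\PMod_g^r(\Delta)$ and then to $A_r\trianglelefteq A_r\rtimes\Delta$. We see that it suffices to prove
$$H_a\big(\Delta;\ W\otimes U\otimes H_c(A_r;\Sym^m\HH_\Q)\big)=0\qquad\text{for } a+c+j=p,$$
where $W$ is one of the quotients of $H_j(\I^r;\Q)$.

Since $a\leq g-2$, Theorem \ref{ARITH} c) gives this vanishing unless the coefficient module contains the trivial representation. Suppose that it does. By Lemma \ref{KOSTANT}, so does $W\otimes U\otimes V^{\otimes c}\otimes\Sym^mV$. Then $\Sym^mV$ occurs in $W\otimes U\otimes V^{\otimes c}$. Comparing widths gives
$$m\leq j+u+c\leq p+u,$$
contrary to the hypothesis.
\end{proof}

\section{Application to lengths of representations}\label{APP}

\subsection{The upper bound}

We write $W^{\rm sgn}$ for the sign-isotypic part of an $S_L$-representation $W$. The following computation is standard.

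\begin{lemma}\label{SIGN}
Let $X=\Sigma_g^r$. Restriction from the product $X^L$ and the K\"unneth formula give $\PMod_g^r$-equivariant isomorphisms of graded vector spaces
$$H^*(\Conf_L(X);\Q)^{\rm sgn}\cong H^*(X^L;\Q)^{\rm sgn}\cong\bigoplus_{j=0}^2\Lambda^j\big(H^0(X;\Q)\oplus H^2(X;\Q)\big)\otimes\Sym^{L-j}H^1(X;\Q).$$
\end{lemma}

\begin{proof}
Stratify the complement of $\Conf_L(X)$ in $X^L$ according to which coordinates coincide. Each stratum is fixed pointwise by a transposition. So the compactly supported cohomology of the complement has no sign-isotypic part. Since $S_L$ preserves the orientation of $X^L$, Poincar\'e duality gives the first isomorphism. The second follows from the Koszul sign rule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LENGTH}]
First let $b=0$. Suppose that $H^i(\PMod_g^n(\Delta);U)$ has length $L\geq1$, and put $r=n-L$. Then this space contains the sign representation of the subgroup $S_L$ that permutes the last $L$ points. Forgetting those points gives the Birman exact sequence
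$$1\to\pi_1(\Conf_L(\Sigma_g^r))\to\PMod_g^n(\Delta)\to\PMod_g^r(\Delta)\to1.$$
The configuration space is aspherical, and the Hochschild--Serre spectral sequence is $S_L$-equivariant. Therefore
$$H^p\big(\PMod_g^r(\Delta);\ U\otimes H^q(\Conf_L(\Sigma_g^r);\Q)^{\rm sgn}\big)\neq0\qquad\text{for some } p+q=i.$$
By Lemma \ref{SIGN}, the sign-isotypic part is a direct sum of modules $\Sym^mH^1(\Sigma_g^r;\Q)$ placed in degree $q$, where $(q,m)$ is one of
$$(L,L),\qquad(L-1,L-1),\qquad(L+1,L-1),\qquad(L,L-2).$$
In all four cases $q\geq L-1$ and $q+m\geq2L-2$. By Theorem \ref{VANISH}, a summand can contribute only if $p\geq g-1$ or $p\geq m-u$. In the first case $i\geq L+g-2$. In the second case $i\geq2L-2-u$. This is the asserted bound on $L$.

For $b>0$, capping the boundary components with marked disks gives a central extension
$$1\to\Z^b\to\PMod^n_{g,b}(\Delta)\to\PMod_g^{n+b}(\Delta)\to1,$$
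and $S_n$ acts trivially on $\Z^b$. So each $S_n$-constituent of $H^i(\PMod^n_{g,b}(\Delta);U)$ occurs in $H^{i'}(\PMod_g^{n+b}(\Delta);U)$ for some $i'\leq i$. Restriction from $S_{n+b}$ to $S_n$ does not increase length, and the bound is increasing in $i$. This proves the general statement.

For the first statement take $u=b=0$ and $\Delta=\Sp_{2g}(\Z)$, and note that $i-g+2\leq i/2+1$ exactly when $i\leq2g-2$.
\end{proof}

\subsection{The lower bounds}

Put $\M_g(\Delta)=\M_{g,0}(\Delta)$ and $L=m+1$. By Lemma \ref{SIGN}, the sign-isotypic part of the Leray spectral sequence of $\M_{g,L}(\Delta)\to\M_g(\Delta)$ agrees with that of the $L$-th fiber power of the universal curve. The latter degenerates by Deligne's theorem \cite{DE}. Taking the summand with $(q,m)=(L-1,L-1)$, we obtain
\begin{equation}\label{LOWER}
H^p(\M_g(\Delta);\Sym^mV)\neq0\quad\Longrightarrow\quad\ell\big(H^{p+m}(\M_{g,m+1}(\Delta);\Q)\big)=m+1.
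\end{equation}

The classes in the next proposition come from binary theta series. These are a classical source of holomorphic forms on Siegel modular varieties; see Weissauer \cite{WE} and Freitag \cite{FR}. We check that they survive on the moduli space of curves.

\begin{prop}\label{THETA}
For every $m\geq0$ there is a principal congruence subgroup $\Delta$ such that $H^g(\M_g(\Delta);\Sym^mV)\neq0$.
\end{prop}

\begin{proof}
Let $\EE$ be the Hodge bundle, and identify the cotangent space to moduli at a curve $C$ with $H^0(C,K_C^{2})$. For $\omega\in H^0(C,K_C)$ and a basis $\omega_1,\ldots,\omega_g$ of $H^0(C,K_C)$, the rule
$$\omega^{m+g}\otimes(\omega_1\wedge\cdots\wedge\omega_g)\ \longmapsto\ \omega^m\otimes(\omega\omega_1\wedge\cdots\wedge\omega\omega_g)$$
defines a bundle map
$$\Phi:\Sym^{m+g}\EE\otimes\det\EE\to\Sym^m\EE\otimes\Omega^g.$$
The right side of the rule is nonzero if $\omega\neq0$, because multiplication by $\omega$ is injective. The Higgs field of $V$ is $\theta(\omega)=\sum_j\omega_j^*\otimes\omega\omega_j$. So the induced Higgs differential for $\Sym^mV$ satisfies $\theta\circ\Phi=0$.

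Fix $z_0\in\Z[\sqrt{-1}]^g$ with $z_0\neq0$. For $N\geq1$ and $\tau$ in the Siegel upper half space, put
$$f_N(\tau)=\sum_{z\equiv z_0\ ({\rm mod}\ N)}z^{m+g}\exp\big(2\pi\sqrt{-1}\;\bar z^{\,t}\tau z\big)\ \in\ \Sym^{m+g}\mathbb C^g.$$
This is a theta series of a positive definite binary form with pluriharmonic coefficients. Hence it is a Siegel modular form of weight $\Sym^{m+g}\otimes\det$ for some principal congruence subgroup $\Delta$ \cite{FR}, which we take to have level at least $3$. Let $\tau_0$ be a period matrix of a smooth curve. As $N\to\infty$, the value $f_N(\tau_0)$ tends to a nonzero multiple of $z_0^{m+g}$. So $\Phi(f_N)\neq0$ for large $N$. Fix such an $N$ and the corresponding $\Delta$.

Choose a smooth compactification of $\M_g(\Delta)$ that has normal crossing boundary $D$ and maps to a smooth toroidal compactification of the Siegel modular variety. By the Koecher principle, $f_N$ extends over the toroidal boundary, where $\Sym^2\EE$ is the sheaf of logarithmic one-forms \cite{FC}. So $\Phi(f_N)$ extends to a section of $\Sym^m\EE\otimes\Omega^g(\log D)$ that is killed by $\theta$.

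Consider the logarithmic de Rham complex of the canonical extension of $\Sym^mV$, with Hodge filtration normalized so that $F^m=\Sym^m\EE$. Its graded piece ${\rm gr}_F^{m+g}$ begins in degree $g$ with the term $\Sym^m\EE\otimes\Omega^g(\log D)$, and its differential is $\theta$. So $\Phi(f_N)$ is a nonzero class in the $g$-th hypercohomology of this graded piece. For a polarizable variation of Hodge structure with unipotent local monodromy, the Hodge spectral sequence of the logarithmic de Rham complex degenerates at $E_1$ \cite{SA}. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SHARP}]
Part i) follows from Proposition \ref{THETA} and (\ref{LOWER}), with $p=g$ and $m=i-g$.

For part ii), stratify the coarse moduli space of curves of genus $g$ by the topological type of the action of the automorphism group. Let $\Gamma_S$ be the automorphism group along a stratum $S$. Additivity of the Euler characteristic and Molien's formula give
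$$\sum_{m\geq0}\chi(\M_g;\Sym^mV)\,t^m=\sum_S\frac{\chi(S)}{|\Gamma_S|}\sum_{\gamma\in\Gamma_S}\frac1{\det(1-t\gamma\,|\,V)}.$$
A nontrivial automorphism of a curve acts nontrivially on $V$. So only the identity elements contribute to the pole of order $2g$ at $t=1$. The coefficient of that pole is the orbifold Euler characteristic $\zeta(1-2g)/(2-2g)$ \cite{HZ}, which is not zero.

Thus the series is not a polynomial. So for infinitely many $m$ there is a $p$ with $H^p(\M_g;\Sym^mV)\neq0$. By Harer's computation of the virtual cohomological dimension \cite{HA86}, we have $p\leq4g-5$. By (\ref{LOWER}), the length in degree $i=p+m$ is $m+1\geq i-4g+6$.
\end{proof}

\end{document}
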